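# Stable free boundary minimal hypersurfaces: rigidity without bounded geometry, and balls of dimension up to twelve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the bounded geometry hypothesis from Y. Wu's rigidity theorem for complete stable free boundary minimal hypersurfaces in 4-manifolds, and we extend the theorem to ambient dimensions 5 and 6. We also prove that for $2\le n\le 11$ every complete two-sided free boundary minimal hypersurface of finite index in $\mathbb B^{n+1}$ is compact. In particular, none is stable. The same holds for minimal hypersurfaces in $\mathbb S^{n+1}$. Nonexistence of stable examples was known for $n\le5$ in the ball and for $n\le 6$ in the sphere.

## 1. Introduction

Let $(M^n,\partial M)\to(X^{n+1},\partial X)$ be a two-sided minimal immersion meeting $\partial X$ orthogonally along $\partial M$. Both manifolds are smooth, connected and metrically complete, and $\partial M$ may be empty. Let $N$ be the unit normal and $A$ the second fundamental form of $M$. Let $\eta$ be the outward normal of $\partial X$ and $\mathrm{II}=\nabla\eta$ its second fundamental form. The immersion is *stable* if

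$$\int_M|\nabla\varphi|^2\ge\int_MV\varphi^2+\int_{\partial M}\mathrm{II}(N,N)\varphi^2,\qquad V:=|A|^2+\mathrm{Ric}_X(N,N),\tag{1}$$

for all compactly supported Lipschitz $\varphi$. Test functions need not vanish on $\partial M$.

For an orthonormal basis $e_0,\dots,e_n$ of a tangent space of $X$, let $\bar K_{ij}$ denote the sectional curvatures. The condition $\mathrm{Ric}_{n-1}\ge0$ means that $\sum_{j=1}^{n-1}\bar K_{0j}\ge0$ for every such basis. It follows from nonnegative sectional curvature and implies $\mathrm{Ric}_X\ge0$. We also set $C_3(e_0,e_1,e_2)=\sum_{i=0}^2\sum_{j>i}\bar K_{ij}$. For $n=3$ this is half the scalar curvature.

### Previous results

* Wu [1] considered $X^4$ with $\mathrm{Ric}_2\ge0$, $\mathrm{II}\ge0$, $H_{\partial X}\ge H_0>0$ and *weakly bounded geometry*. In this setting every stable $M$ has $A=0$, $\mathrm{Ric}_X(N,N)=0$ and $\mathrm{II}(N,N)=0$. Hence there is no stable $M$ in $\mathbb B^4$.
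* Hong and Wu [2] proved nonexistence in the round balls $\mathbb B^5$ and $\mathbb B^6$.
* With uniformly positive interior curvature in place of mean convexity, rigidity under bounded geometry hypotheses is due to Chodosh–Li–Stryker [3] and Wu [4] in dimension 4, and to Hong–Yan [5] in dimension 5. Hong and Wang [6] removed bounded geometry for nonnegatively curved 4-manifolds without boundary.
* In $\mathbb S^{n+1}$, nonexistence was proved by Catino–Mastrolia–Roncoroni [7] for $n\le5$. Z. Wang [8] proved that finite index implies compactness for $n\le6$, using the stable Bernstein theorem of Hong–Li–Wang [9].

### New results

**Theorem A.** *Let $3\le n\le5$. Let $X^{n+1}$ be complete, with $\mathrm{Ric}_{n-1}\ge0$ and $\mathrm{II}\ge0$. Suppose that for some $\kappa>0$ one of the following holds:*

*(a) $\partial X\neq\emptyset$, and $\mathrm{II}$ has trace at least $\kappa$ on every 3-plane tangent to $\partial X$;*

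*(b) $C_3\ge\kappa$, where $\partial X$ may be empty.*

*Then every complete two-sided stable free boundary minimal immersion $M^n\to X$ is totally geodesic, with $\mathrm{Ric}_X(N,N)=0$ on $M$ and $\mathrm{II}(N,N)=0$ on $\partial M$. In case (a), $\partial M\ne\emptyset$.*

For $n=3$, condition (a) says $H_{\partial X}\ge\kappa$. So this case is exactly the main theorem of [1] with the bounded geometry hypothesis deleted.

For $n=4,5$, case (a) rules out stable hypersurfaces in every compact nonnegatively curved manifold with nonempty boundary and $\mathrm{II}>0$, whereas [2] treats round balls. Case (b) has the same proof and contains the rigidity theorem of [6].

For $n=5$, condition (a) cannot be weakened to $H_{\partial X}\ge\kappa$. By [6, Theorem 1.2] there is a complete positively curved $Y^4$ containing a complete two-sided stable minimal $\Sigma^3$ that is not totally geodesic. Then $\mathbb B^2\times\Sigma\subset\mathbb B^2\times Y$ is a counterexample.

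**Theorem B.** *Let $2\le n\le11$. Let $X$ be the closed Euclidean unit ball $\mathbb B^{n+1}$, a closed geodesic ball of radius at most $\pi/2$ in $\mathbb S^{n+1}$, or $\mathbb S^{n+1}$ itself. Then every complete two-sided free boundary minimal immersion $M^n\to X$ of finite Morse index is compact. In particular, none is stable.*

No properness, volume growth or curvature bound is assumed. The range of Theorem B extends five dimensions beyond that of the stable Bernstein theorem. We do not claim that $11$ is optimal, and we do not settle $n\ge12$.

### Method

Both theorems rest on the estimate $\int_M|\nabla\log G|^4G<\infty$ for a Neumann Green potential $G$. We prove it first for resolvent potentials. These are always integrable, so cutoff errors disappear without any curvature estimate.

Several ingredients are borrowed.

* Contradicting conservation of Green flux follows Yan–Zhu [10] and [6].
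* Combining Green identities with Simons' identity and divergence-free tensors follows [8, 9]; see also [11]. The weight $|\nabla\log G|^4G$ appears in [8], where $|A|$ is bounded.
* Section 5 uses Gromov's $\mu$-bubbles as in [12, 13], Mazet's weighted bi-Ricci curvature [14], and the isoperimetric argument of Antonelli–Xu [15]. Boundary versions of the last appear in [2, 16].

## 2. Standard facts

We write $D_R$ for the intrinsic ball of radius $R$ about a fixed point of $M$. Let $\xi_R$ be a cutoff equal to $1$ on $D_R$ and $0$ outside $D_{2R}$, with $|\nabla\xi_R|\le1/R$. By orthogonality, $\eta$ is the conormal of $\partial M$, and the second fundamental form of $\partial M\subset M$ is the restriction of $\mathrm{II}$. We use the symbols $\eta$ and $\mathrm{II}$ for the boundary of any manifold under discussion.

**(F1) Positive supersolutions.** Let $W,w$ be smooth functions on a connected manifold and its boundary, respectively. Then $\int|\nabla\varphi|^2\ge\int W\varphi^2+\int_\partial w\varphi^2$ holds for all compactly supported $\varphi$ if and only if there is a smooth $u>0$ with $\Delta u+Wu\le0$ and $u_\eta=wu$.

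This is the criterion of [17] with a Robin condition: $u$ is a first eigenfunction, or a normalized limit of first eigenfunctions on an exhaustion. In particular, stability lifts to covers.

**(F2) Inradius** [18]. If $X^{n+1}$ is complete with $\mathrm{Ric}_X\ge0$, $\partial X\ne\emptyset$ and $H_{\partial X}\ge\kappa>0$, then $\operatorname{dist}(\cdot,\partial X)\le n/\kappa$.

**(F3) Weighted bubbles** [12, 19, 20]. In a manifold of dimension at most $7$, with $\psi$ and $h$ smooth, consider

$$\mathcal A(\Omega)=\int_{\partial^*\Omega}e^\psi-\int_\Omega he^\psi,$$

where only the interior part of the reduced boundary is counted. The relative boundary $\Gamma$ of a local minimizer is smooth and meets the ambient boundary orthogonally. It satisfies $H+\psi_\nu=h$, where $\nu$ is the outward normal and $H$ is the trace of the second fundamental form $S$ of $\Gamma$. The same holds for minimizers of $\int_{\partial^*\Omega}e^\psi$ with a smooth weighted volume prescribed. In that case $he^\psi$ is a constant multiple of the volume density.

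At such a critical point, the second variation with normal speed $\varphi$ is

$$\int_\Gamma e^\psi\Big[|\nabla^\Gamma\varphi|^2-\big(\mathrm{Ric}(\nu,\nu)+|S|^2-\nabla^2\psi(\nu,\nu)+h_\nu\big)\varphi^2\Big]-\int_{\partial\Gamma}e^\psi\,\mathrm{II}(\nu,\nu)\varphi^2 .$$

Put $\varphi=e^{-\psi/2}\zeta$, use $\nabla^2\psi(\nu,\nu)=\Delta\psi-\Delta_\Gamma\psi-H\psi_\nu$, and integrate by parts. This gives

$$\begin{aligned}\mathcal A''={}&\int_\Gamma\big|\nabla^\Gamma\zeta+\tfrac12\zeta\nabla^\Gamma\psi\big|^2-\int_\Gamma\big(\mathrm{Ric}(\nu,\nu)-\Delta\psi+|S|^2+H\psi_\nu+h_\nu\big)\zeta^2\\&-\int_{\partial\Gamma}\big(\mathrm{II}(\nu,\nu)+\psi_\eta\big)\zeta^2 .\end{aligned}\tag{2}$$

## 3. An integral estimate for Green potentials

### 3.1 The potentials

Call $M$ *parabolic* if there are compactly supported $\varphi_j\to1$ in $H^1_{\rm loc}$ with $\int|\nabla\varphi_j|^2\to0$. Complete manifolds of finite volume are parabolic.

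In this section $M$ is not parabolic. The local Poincaré inequality then gives $\int_K\varphi^2\le C_K\int_M|\nabla\varphi|^2$ for compact $K$ and $\varphi\in C_c^\infty(M)$. So the completion $\mathcal D$ of $C_c^\infty(M)$ in the Dirichlet norm embeds in $H^1_{\rm loc}$, and $1\notin\mathcal D$. The space $\mathcal D$ is preserved by composition with Lipschitz functions vanishing at $0$. By completeness of $M$, it contains $H^1(M)$.

Fix $\rho\in C_c^\infty(\operatorname{int}M)$ with $\rho\ge0$ and $\int\rho=1$. Define $G_\epsilon\in H^1(M)$ for $\epsilon>0$, and $G=G_0\in\mathcal D$, by

$$\int\langle\nabla G_\epsilon,\nabla\varphi\rangle+\epsilon\int G_\epsilon\varphi=\int\rho\varphi\tag{3}$$

for all $\varphi$ in the respective space. These functions are smooth and satisfy $\Delta G_\epsilon=\epsilon G_\epsilon-\rho$ and $\partial_\eta G_\epsilon=0$. Testing with the negative part, and then applying the strong maximum principle and Hopf's lemma, shows that they are positive.

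Testing with $G_\epsilon$ shows that the family is bounded in $\mathcal D$. Uniqueness and local elliptic estimates then give $G_\epsilon\to G$ smoothly on compact sets as $\epsilon\to0$. Moreover,

$$\epsilon\int G_\epsilon\le1\quad(\epsilon>0),\qquad \sup_MG<\infty.\tag{4}$$

For the first bound, test with $\min(G_\epsilon/t,1)$ and let $t\to0$. For the second, test with $(G-\max_{\operatorname{supp}\rho}G)_+$.

Suppressing $\epsilon$ from the notation, set

$$p=\nabla\log G_\epsilon,\quad q=|p|,\quad e=p/q,\quad B=\nabla^2\log G_\epsilon,\quad b=B(e,e),\quad d\mu=G_\epsilon\,d\mathrm{vol}.$$

On $\{q=0\}$ let $e$ be any unit vector. Since $B=0$ almost everywhere on that set, $\nabla q=Be$ almost everywhere on $M$.

Write $\operatorname{div}_\mu Z=\operatorname{div}Z+\langle Z,p\rangle$. Off $\operatorname{supp}\rho$ we have $\operatorname{tr}B=\epsilon-q^2$ and $\operatorname{div}_\mu p=\epsilon$. Hence, by Bochner's formula, the fields $Z_1=Bp+\frac12q^2p$ and $Z_2=\frac12q^2p$ satisfy

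$$\operatorname{div}_\mu Z_1=|B|^2+\mathrm{Ric}_M(p,p)+\tfrac\epsilon2q^2,\qquad\operatorname{div}_\mu Z_2=bq^2+\tfrac\epsilon2q^2\tag{5}$$

there. On $\partial M$, the Neumann condition and its tangential derivative give

$$\langle p,\eta\rangle=\langle Z_2,\eta\rangle=0,\qquad\langle Z_1,\eta\rangle=-\mathrm{II}(p,p).\tag{6}$$

### 3.2 The estimate

Below, $c$ and $C$ denote positive constants independent of $\epsilon$.

**Lemma 1.** *Suppose that $\mathrm{II}\ge0$ and that (1) holds for functions supported outside a compact set $K\supset\operatorname{supp}\rho$. Suppose that for each $\epsilon\in(0,1]$ there are a smooth vector field $Z$, a locally Lipschitz function $\phi\ge0$, and a continuous function $\mathcal E\ge q^4+|B|^2$ such that, outside $K$:*

1. *$\langle Z,\eta\rangle\le0$ on $\partial M$;*
2. *$|Z|^{4/3}+\phi^4+|\nabla\phi|^2\le C\mathcal E$ almost everywhere;*
3. *$\operatorname{div}_\mu Z-|\nabla\phi|^2+(V-\frac14q^2)\phi^2\ge c\,\mathcal E-C\epsilon^2$ almost everywhere.*

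*Then*

$$\limsup_{\epsilon\to0}\int_M(q^4+|B|^2)\,d\mu<\infty,\tag{7}$$

*and the same integral is finite for $\epsilon=0$.*

*Proof.* Let $\zeta\ge0$ be Lipschitz with compact support in $M\setminus K$. By hypothesis 1,

$$\int\zeta^4\operatorname{div}_\mu Z\,d\mu\le4\int\zeta^3|\nabla\zeta||Z|\,d\mu .$$

Put $f=\zeta^2\phi$ and apply (1) to $f\sqrt{G_\epsilon}$. The cross term is $\int f\langle\nabla f,p\rangle\, d\mu=-\frac\epsilon2\int f^2d\mu\le0$. Thus $\int(V-\frac14q^2)f^2d\mu\le\int|\nabla f|^2d\mu$, and so

$$\int\zeta^4\big[(V-\tfrac14q^2)\phi^2-|\nabla\phi|^2\big]d\mu\le4\int\big(\zeta^3|\nabla\zeta|\phi|\nabla\phi|+\zeta^2|\nabla\zeta|^2\phi^2\big)d\mu .$$

Add the two inequalities. By hypothesis 2, the integrands on the right are at most $C(\zeta^3|\nabla\zeta|\mathcal E^{3/4}+\zeta^2|\nabla\zeta|^2\mathcal E^{1/2})$. Hypothesis 3 and Young's inequality give

$$\int\zeta^4\mathcal E\,d\mu\le C\int\big(|\nabla\zeta|^4+\epsilon^2\zeta^4\big)d\mu .$$

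Fix a smooth $\chi:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set. Take $\zeta=\chi\xi_R$. For fixed $\epsilon>0$ the measure $\mu$ is finite by (4), so letting $R\to\infty$ yields

$$\int\chi^4\mathcal E\,d\mu\le C\int|\nabla\chi|^4G_\epsilon+C\epsilon .$$

Since $G_\epsilon\to G>0$ smoothly on compact sets, (7) follows. Fatou's lemma gives the case $\epsilon=0$. ∎

**Remark 2.** Hypothesis 3 will be checked as follows. Put $a=|A|$. For fixed $e$, let $F$ be a polynomial in $(A,q,B)$, homogeneous of degree four when $A,q$ have weight one and $B$ has weight two. Suppose that, whenever $\operatorname{tr}B=-q^2$,

$$F\ge c|B|^2-C(a^4+q^4)\qquad\text{and}\qquad F\ge c(a^4+q^4).$$

A convex combination gives $F\ge c(|B|^2+a^4+q^4)$ for such $B$, with a smaller $c$. Replacing $B$ by $B-\frac\epsilon ng$ changes $F$ by at most $C\epsilon(|B|+a^2+q^2+\epsilon)$. Hence

$$F\ge c(|B|^2+a^4+q^4)-C\epsilon^2\qquad\text{whenever }\operatorname{tr}B=\epsilon-q^2 .$$

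If $F$ does not involve $A$, the same holds with $a$ omitted throughout.

## 4. Proof of Theorem B

All decimals in this section are exact.

### 4.1 An algebraic inequality

**Lemma 3.** *Let $2\le n\le11$. Let $A,B$ be symmetric $n\times n$ matrices with $\operatorname{tr}A=0$ and $\operatorname{tr}B=-q^2$. Let $e$ be a unit vector, $a=|A|$ and $b=\langle Be,e\rangle$. Then*

$$\begin{aligned}F:={}&|B|^2+0.8\langle A^2,B\rangle-0.35|Be|^2-0.2|Ae|^2q^2-0.38\,bq^2-0.1\,ba^2\\&-0.0875\,q^4+0.119\,a^2q^2+0.131\,a^4\end{aligned}$$

*satisfies $F\ge0.0006\,(a^4+q^4)$.*

*Proof.* Extending the matrices by zeros, we may assume $n=11$. By homogeneity and continuity we may assume $a=1$. Put $y=q^2$ and $T=A^2$. Write $Te=se+v$ and $Be=be+w$ with $v,w\perp e$, so that $s=|Ae|^2$.

Since $A$ is trace-free, the eigenvalues of $T$ lie in $[0,\frac{10}{11}]$. They sum to $1$. Therefore

$$0.16|T|^2\le0.16\cdot\tfrac{101}{121}<0.134,\qquad |v|^2\le s\big(\tfrac{10}{11}-s\big).$$

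The block of $B+0.4T$ on the 10-dimensional space $e^\perp$ has trace $0.4-y-b-0.4s$. Hence

$$|B|^2+0.8\langle T,B\rangle\ge(b+0.4s)^2+2|w+0.4v|^2+0.1(b+y+0.4s-0.4)^2-0.134 .$$

Minimizing over $w$ gives

$$2|w+0.4v|^2-0.35|w|^2\ge\big(0.32-\tfrac{0.64}{1.65}\big)|v|^2\ge-0.077|v|^2\ge0.077s^2-0.07s .$$

Set $L=0.44s-0.09(1+y)$. Collecting terms,

$$F\ge0.75b^2+2Lb+0.0125y^2+(0.039-0.12s)y+0.253s^2-0.102s+0.013 .$$

Next,

$$0.75b^2+2Lb\ge-\tfrac43L^2\ge-0.2582s^2+0.1056\,s(1+y)-0.0108(1+y)^2 .$$

Thus

$$F\ge0.0017y^2+(0.0174-0.0144s)y+0.0022+0.0036s-0.0052s^2 .$$

Since $y\ge0$ and $0\le s^2\le s\le1$, this is at least $0.0017y^2+0.0006$. ∎

### 4.2 A spectral gap

Let $X$ have constant curvature $K_0\in\{0,1\}$. On its boundary, $\mathrm{II}=k_0g$ with $k_0\ge0$. Suppose that $M$ is noncompact and has finite index. Then $M$ is stable outside a compact set $K$, since otherwise there would be infinitely many destabilizing functions with disjoint supports. We claim that for some $\lambda>0$,

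$$\lambda\int\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all compactly supported }\varphi.\tag{8}$$

First let $\varphi$ be supported outside $K$. If $K_0=1$, then $V\ge n$ and (8) follows from (1). In the Euclidean ball, let $x$ be the position vector. Integrating $\operatorname{div}_M(\varphi^2x)$ gives

$$n\int\varphi^2\le\int_{\partial M}\varphi^2+2\int|\varphi||\nabla\varphi|.$$

Together with (1), this yields $(n-1)\int\varphi^2\le2\int|\nabla\varphi|^2$.

Next, $M$ has infinite volume. Extend $\eta$ to a smooth vector field on $X$. The first variation formula gives $\int_{\partial M}\varphi\le C\int(\varphi+|\nabla\varphi|)$ for compactly supported $\varphi\ge0$. As a submanifold of Euclidean space, $M$ has bounded mean curvature. The Michael–Simon inequality [21], with its boundary term, therefore gives

$$\|\varphi\|_{n/(n-1)}\le C\int(\varphi+|\nabla\varphi|).$$

So the volume $v(r)$ of an intrinsic ball with any center satisfies $v^{(n-1)/n}\le C(v+v')$ almost everywhere. It follows that $v(1)$ has a uniform positive lower bound, and $M$ contains infinitely many disjoint unit balls.

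We finish the proof of (8) as in [8]. If it fails, there are $\varphi_j$ with $\|\varphi_j\|_2=1$ and $\|\nabla\varphi_j\|_2\to0$. A subsequence converges in $L^2_{\rm loc}$ to a constant, which is zero because the volume is infinite. With $\chi$ as in Lemma 1, the functions $\chi\varphi_j$ then contradict the inequality already proved outside $K$.

In particular $M$ is not parabolic, and Section 3 applies. Enlarge $K$ to contain $\operatorname{supp}\rho$.

### 4.3 The hypotheses of Lemma 1

The Gauss and Codazzi equations, Simons' identity and the refined Kato inequality [22] give

$$\mathrm{Ric}_M=(n-1)K_0g-A^2,\qquad\operatorname{div}(A^2)=\tfrac12\nabla a^2,$$

$$\tfrac12\Delta a^2=|\nabla A|^2+nK_0a^2-a^4,\qquad|\nabla a|^2\le\tfrac n{n+2}|\nabla A|^2\le\tfrac{11}{13}|\nabla A|^2 .$$

Define $Z_3=\frac12a^2p$, $Z_4=A^2p-Z_3$ and $Z_5=\frac12\nabla a^2-Z_3$. Outside $K$,

$$\begin{aligned}\operatorname{div}_\mu Z_3&=a\langle\nabla a,p\rangle+\tfrac\epsilon2a^2,\\\operatorname{div}_\mu Z_4&=\langle A^2,B\rangle+|Ap|^2-\tfrac\epsilon2a^2,\\\operatorname{div}_\mu Z_5&=|\nabla A|^2+nK_0a^2-a^4-\tfrac\epsilon2a^2 .\end{aligned}\tag{9}$$

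We apply Lemma 1 with

$$Z=Z_1-0.38Z_2-0.1Z_3+0.8Z_4+0.771Z_5,$$

$$\phi=(0.91a^2+0.35q^2)^{1/2},\qquad\mathcal E=q^4+|B|^2+a^4+|\nabla A|^2 .$$

Hypothesis 2 follows from Young's inequality.

*Hypothesis 1.* Differentiating $\langle N,\eta\rangle=0$ along $\partial M$ and using umbilicity shows that $A\eta=\ell\eta$ for a function $\ell$. Hence $Z_3$ and $Z_4$ are tangent to $\partial M$. For $Y,Y'$ tangent to $\partial M$, the Codazzi equation gives

$$(\nabla_\eta A)(Y,Y')=(\nabla_YA)(\eta,Y')=k_0\big(\ell\langle Y,Y'\rangle-A(Y,Y')\big).$$

Since $\nabla_\eta A$ is trace-free, $(\nabla_\eta A)(\eta,\eta)=-nk_0\ell$. Therefore

$$\langle Z_5,\eta\rangle=\langle A,\nabla_\eta A\rangle=-k_0(a^2+n\ell^2)\le0 .$$

Together with (6), this gives $\langle Z,\eta\rangle\le0$.

*Hypothesis 3.* Put $U=q\nabla a-a\nabla q$ and $t=0.91\cdot0.35/\phi^2$. Almost everywhere on $\{\phi>0\}$, Lagrange's identity gives

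$$|\nabla\phi|^2=0.91|\nabla a|^2+0.35|\nabla q|^2-t|U|^2 .$$

We keep the last term and use

$$t|U|^2\ge0.1\,a\langle U,e\rangle-0.0025\,a^2/t,\qquad a\langle U,e\rangle=a\langle\nabla a,p\rangle-ba^2.$$

With the Kato inequality, this gives

$$|\nabla\phi|^2\le0.77|\nabla A|^2+0.35|Be|^2-0.1\,a\langle\nabla a,p\rangle+0.1\,ba^2+\frac{a^4}{140}+\frac{a^2q^2}{364}.\tag{10}$$

Inequality (10) also holds almost everywhere on $\{\phi=0\}$, where $\nabla\phi=0$.

Now combine (5), (9), (10) and $V\ge a^2$. The terms $a\langle\nabla a,p\rangle$ cancel, and the terms containing $K_0$ are nonnegative. The coefficients of $a^4$ and $a^2q^2$ are, respectively,

$$0.91-0.771-\tfrac1{140}>0.131,\qquad0.35-\tfrac{0.91}4-\tfrac1{364}>0.119 .$$

With $F$ as in Lemma 3, we obtain

$$\operatorname{div}_\mu Z-|\nabla\phi|^2+(V-\tfrac14q^2)\phi^2\ge F+0.001|\nabla A|^2-C\epsilon(a^2+q^2).$$

Since $|Be|\le|B|$, we have $F\ge\frac12|B|^2-C(a^4+q^4)$. So Lemma 3, Remark 2 and Young's inequality give hypothesis 3. Hence (7) holds.

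### 4.4 Conclusion

Apply (8) to $\xi_R\sqrt{G_\epsilon}$ and let $R\to\infty$, using $\mu(M)<\infty$. This gives

$$\lambda\,\mu(M)\le\tfrac12\int q^2d\mu\le\tfrac12\,\mu(M)^{1/2}\Big(\int q^4d\mu\Big)^{1/2}.$$

By (7), $\int G_\epsilon$ stays bounded as $\epsilon\to0$, so $\int G<\infty$. Taking $\epsilon=0$, we get $\int|\nabla G|=\int qG\le\int(1+q^4)G<\infty$. For large $R$, equation (3) now gives

$$1=\int\rho\,\xi_R=\int\langle\nabla G,\nabla\xi_R\rangle\le\frac1R\int|\nabla G|\longrightarrow0 .$$

This contradiction shows that $M$ is compact.

Finally, on a compact $M$ the function $\varphi=1$ violates (1). Indeed, either $V\ge n$, or $X=\mathbb B^{n+1}$, in which case $\partial M\neq\emptyset$ and $\mathrm{II}(N,N)=1$. Theorem B is proved. ∎

## 5. Separating hypersurfaces of bounded area

In Sections 5 and 6, $X$ and $M$ are as in Theorem A, and $\alpha=9/10$.

### 5.1 From boundary positivity to interior positivity

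**Lemma 4.** *In case (a), every compactly supported Lipschitz $\varphi$ satisfies*

$$\int_M\varphi^2\le C(n,\kappa)\Big(\int_M|\nabla\varphi|^2+\int_{\partial M}\varphi^2\Big).$$

*Proof.* Let $d=\operatorname{dist}_X(\cdot,\partial X)$. Since $H_{\partial X}\ge\kappa$, (F2) gives $d\le n/\kappa$.

Fix an interior point $x$ of $M$, and a shortest unit-speed geodesic $\sigma:[0,l]\to X$ from $\partial X$ to $x$. On the $n$-dimensional space of parallel normal fields along $\sigma$, define

$$Q(Y,Y)=\mathrm{II}(Y(0),Y(0))+\int_0^lR_X(Y,\sigma',\sigma',Y)\,dt .$$

The hypotheses imply that $\operatorname{tr}Q\ge\kappa$ and that $Q$ has nonnegative trace on every hyperplane. The latter says $Q(Y,Y)\le|Y|^2\operatorname{tr}Q$.

Varying $\sigma$ by these fields and using the second variation of length gives a smooth function $\hat d\ge d$ near $x$ such that, at $x$,

$$\hat d=d,\qquad\nabla^X\hat d=\sigma',\qquad\nabla_X^2\hat d(Y,Y)=-Q(Y^\perp,Y^\perp).$$

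Here $\perp$ denotes projection orthogonal to $\sigma'$. If $l=0$, take $\hat d=d$. Since $M$ is minimal and $|N^\perp|^2=|\nabla^M\hat d|^2$, we have at $x$

$$\Delta_M\hat d=-\operatorname{tr}Q+Q(N^\perp,N^\perp)\le-\kappa\big(1-|\nabla^M\hat d|^2\big).$$

Hence $w=e^{-\kappa d}$ satisfies $\Delta_Mw\ge\kappa^2w\ge\kappa^2e^{-n}$ in the barrier sense, and so in distributions on $\operatorname{int}M$. Also $|\nabla w|\le\kappa$.

Test this inequality with $\varphi^2\min\{1,\operatorname{dist}_M(\cdot,\partial M)/t\}$ and let $t\to0$. We obtain

$$\kappa e^{-n}\int\varphi^2\le2\int|\varphi||\nabla\varphi|+\int_{\partial M}\varphi^2 .$$

Young's inequality finishes the proof. ∎

**Lemma 5.** *There are $\lambda>0$ and $\psi\in C^\infty(M)$ such that*

$$\mathrm{Ric}_M(\nu,\nu)+\alpha\big(\mathrm{Ric}_M(e,e)-K_M(\nu,e)\big)-\Delta\psi-|\nabla\psi|^2\ge\lambda\tag{11}$$

*for all orthonormal $\nu,e\in TM$, and*

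$$\mathrm{II}(\nu,\nu)+\alpha\,\mathrm{II}(e,e)+\psi_\eta\ge0\tag{12}$$

*for all orthonormal $\nu,e\in T\partial M$.*

*Proof.* Complete $e_0=N$, $e_1=\nu$, $e_2=e$ to an orthonormal basis. By the Gauss equation, the quantity

$$P:=\mathrm{Ric}_M(\nu,\nu)+\alpha\big(\mathrm{Ric}_M(e,e)-K_M(\nu,e)\big)+\alpha V$$

equals

$$\alpha C_3(N,\nu,e)+(1-\alpha)\sum_{j\ge2}\bar K_{1j}+\Big[\alpha|A|^2-|Ae_1|^2-\alpha\big(|Ae_2|^2+A_{11}A_{22}-A_{12}^2\big)\Big].$$

The off-diagonal entries of $A$ contribute nonnegatively to the bracket. Since $n\le5$ and $\operatorname{tr}A=0$, we have $\sum_{j\ge3}A_{jj}^2\ge\frac13(A_{11}+A_{22})^2$. So the bracket is at least

$$0.2A_{11}^2-0.3A_{11}A_{22}+0.3A_{22}^2\ge0.$$

Moreover,

$$C_3(N,\nu,e)=\sum_{j\ge2}\bar K_{1j}+\Big(\bar K_{20}+\sum_{j\ge3}\bar K_{2j}\Big)+\sum_{j\ne0,2}\bar K_{0j},$$

and each of the three groups is nonnegative because $\mathrm{Ric}_{n-1}\ge0$. Thus $P\ge\alpha C_3(N,\nu,e)\ge0$.

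In case (a), Lemma 4 gives $\lambda>0$ with

$$\lambda\int\varphi^2\le(1-\alpha)\int|\nabla\varphi|^2+\alpha\kappa\int_{\partial M}\varphi^2.$$

Add $\alpha$ times (1) and apply (F1). We get $u>0$ with

$$\Delta u+(\alpha V+\lambda)u\le0,\qquad u_\eta=\alpha\big(\mathrm{II}(N,N)-\kappa\big)u .$$

Then $\psi=\log u$ satisfies (11). Inequality (12) follows from $\mathrm{II}\ge0$ and condition (a) applied to the span of $N,\nu,e$.

In case (b), (1) and (F1) give $u>0$ with $\Delta u+\alpha Vu\le0$ and $u_\eta=0$. Take $\psi=\log u$ and $\lambda=\alpha\kappa$. ∎

### 5.2 A volume bound

The next lemma adapts the argument of [15] to the boundary condition we need.

**Lemma 6.** *Let $\Sigma^k$ be compact and connected, with $2\le k\le4$ and possibly empty boundary. Suppose that $\lambda>0$ and $\omega\in C^\infty(\Sigma)$ satisfy*

$$\mathrm{Ric}_\Sigma-\big(\Delta\omega+\tfrac23|\nabla\omega|^2\big)g\ge\lambda g,\qquad\mathrm{II}+\omega_\eta\, g\ge0\ \text{ on }T\partial\Sigma .$$

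*Then $|\Sigma|\le C(k)\lambda^{-k/2}$.*

*Proof.* For $k=2$, integration and Gauss–Bonnet give $\lambda|\Sigma|\le2\pi\chi(\Sigma)\le4\pi$.

Let $k\in\{3,4\}$. Normalize $\min\omega=0$, and put $\beta=\frac{k-3}{k-1}\ge0$ and $m_0=\int_\Sigma e^{(1-\beta)\omega}\ge|\Sigma|$. Consider the relative isoperimetric profile

$$I(m)=\inf\Big\{\int_{\partial^*E}e^\omega:\ \int_Ee^{(1-\beta)\omega}=m\Big\}.$$

It is continuous on $[0,m_0]$, vanishes at the endpoints, and is positive in between.

Fix $m\in(0,m_0)$. A minimizer exists by compactness. By (F3), its boundary $\Gamma$ is smooth and satisfies $H+\omega_\nu=h$, where $h=\Lambda e^{-\beta\omega}$ for a constant $\Lambda$. Using $|S|^2\ge H^2/(k-1)$ and $h_\nu=-\beta h\omega_\nu$, we find

$$\mathrm{Ric}_\Sigma(\nu,\nu)-\Delta\omega+|S|^2+H\omega_\nu+h_\nu\ge\lambda+\frac{h^2}{k-1}+\Big(\frac23-\frac{k-2}{k-1}\Big)\omega_\nu^2\ge\lambda+\frac{h^2}{k-1}.$$

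Deform $\Gamma$ with normal speed $e^{-\omega}$. The weighted volume changes at the rate $J=\int_\Gamma e^{-\beta\omega}>0$. The weighted area, as a function $\hat I$ of weighted volume, touches $I$ from above at $m$. At that point $\hat I'=\Lambda$ and $J^2\hat I''=\mathcal A''$.

In (2) we have $\zeta=e^{-\omega/2}$, so the gradient term vanishes. The boundary term is nonpositive. Using $\beta\omega\ge0$ and then Cauchy–Schwarz,

$$J^2\hat I''\le-\Big(\lambda+\frac{\Lambda^2}{k-1}\Big)\int_\Gamma e^{-(1+2\beta)\omega}\le-\Big(\lambda+\frac{\Lambda^2}{k-1}\Big)\frac{J^2}{I(m)} .$$

Therefore $y=I^{k/(k-1)}$ satisfies $y''\le-\lambda y^{(2-k)/k}$ in the upper barrier sense. In particular $y$ is concave.

Small balls or half-balls about a minimum point of $\omega$ show that $\limsup_{m\to0}y(m)/m\le C$, with $C=C(k)$. By concavity, $y\le Cm_0$. Hence $y''\le-\lambda(Cm_0)^{(2-k)/k}$, and

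$$Cm_0\ge y(m_0/2)\ge\tfrac18\lambda(Cm_0)^{(2-k)/k}m_0^2 .$$

This is the required bound on $m_0$. ∎

### 5.3 The separating hypersurfaces

**Proposition 7.** *Suppose that $M$ is noncompact. There is $A_0<\infty$ such that every compact subset of $M$ lies in a relatively compact open set $\Omega$ with the following properties. The relative boundary of $\Omega$ is smooth and meets $\partial M$ orthogonally, and each of its components has area at most $A_0$.*

*Proof.* Choose a smooth proper function $r:M\to[0,\infty)$ with $|\nabla r|\le2$ and $r_\eta=0$. To obtain it, extend a distance function evenly to the double of $M$, smooth it, and average under the reflection.

Let $\lambda,\psi$ be as in Lemma 5. Choose regular values $s<t$ of $r$ such that $\{r<s\}$ contains the given compact set and $t-s\ge12\pi/\sqrt{3\lambda}$. On the band $\{s<r<t\}$ put

$$h=\sqrt{3\lambda}\,\cot\frac{\pi(r-s)}{t-s},\qquad\text{so that}\qquad|\nabla h|\le\frac\lambda2+\frac{h^2}6 .\tag{13}$$

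Let $\Omega_0=\{r<s'\}$ for a regular value $s'\in(s,t)$. Minimize

$$\int_{\partial^*\Omega}e^\psi-\int(1_\Omega-1_{\Omega_0})he^\psi$$

among sets that differ from $\Omega_0$ only in a compact subset of the band.

Near the levels $s$ and $t$, the field $e^\psi\nabla r/|\nabla r|$ is tangent to $\partial M$ and has bounded divergence, while $h\to+\infty$ and $h\to-\infty$ respectively. By the divergence theorem there is a fixed $\delta>0$ such that replacing $\Omega$ by $(\Omega\cup\{r<s+\delta\})\cap\{r<t-\delta\}$ does not increase the functional. So a minimizer $\Omega$ exists, and (F3) applies to it.

Let $\Sigma$ be a component of its relative boundary. We have

$$\big|\nabla^\Sigma\zeta+\tfrac12\zeta\nabla^\Sigma\psi\big|^2\le\tfrac43|\nabla^\Sigma\zeta|^2+\zeta^2|\nabla^\Sigma\psi|^2.$$

So (2) and $\mathcal A''\ge0$ give, for all smooth $\zeta$,

$$\frac43\int_\Sigma|\nabla^\Sigma\zeta|^2\ge\int_\Sigma W\zeta^2+\int_{\partial\Sigma}w\zeta^2,\tag{14}$$

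where

$$W=\mathrm{Ric}_M(\nu,\nu)-\Delta\psi-|\nabla\psi|^2+\psi_\nu^2+|S|^2+H\psi_\nu+h_\nu,\qquad w=\mathrm{II}(\nu,\nu)+\psi_\eta .$$

Let $e\in T\Sigma$ be a unit vector and $x=S(e,e)$. The Gauss equation reads

$$\mathrm{Ric}_\Sigma(e,e)=\mathrm{Ric}_M(e,e)-K_M(\nu,e)+Hx-|Se|^2.$$

Since $\dim\Sigma\le4$,

$$|S|^2+\alpha\big(Hx-|Se|^2\big)\ge\tfrac1{10}x^2+\tfrac13(H-x)^2+\tfrac9{10}Hx\ge\big(\tfrac13-\tfrac{49}{1560}\big)H^2\ge\tfrac3{10}H^2 .$$

Since $h=H+\psi_\nu$,

$$\tfrac3{10}H^2+H\psi_\nu+\psi_\nu^2=\tfrac16h^2+\tfrac1{30}(2H+5\psi_\nu)^2 .$$

Combining these with (11) and (13), we obtain $W+\alpha\,\mathrm{Ric}_\Sigma(e,e)\ge\lambda/2$. By (12), $w+\alpha\,\mathrm{II}(e,e)\ge0$ for unit $e\in T\partial\Sigma$.

By (14) and (F1), there is $v>0$ on $\Sigma$ with $-\frac43\Delta_\Sigma v\ge Wv$ and $\frac43v_\eta=wv$. Put $\omega=\frac4{3\alpha}\log v=\frac{40}{27}\log v$. Then

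$$-\Delta_\Sigma\omega-\tfrac{27}{40}|\nabla^\Sigma\omega|^2\ge W/\alpha,\qquad\omega_\eta=w/\alpha .$$

As $\frac{27}{40}>\frac23$, Lemma 6 applies with the constant $\lambda/(2\alpha)$. The resulting bound on $|\Sigma|$ depends only on $n$ and $\lambda$. ∎

## 6. Proof of Theorem A

By (F1) we may pass to the universal cover and assume that $M$ is simply connected.

It suffices to show that $M$ is parabolic. Indeed, $V\ge0$ and $\mathrm{II}\ge0$, so inserting the functions $\varphi_j\to1$ in (1) forces $V=0$ and $\mathrm{II}(N,N)=0$. In case (a), inserting them in Lemma 4 shows that $\partial M\ne\emptyset$.

Suppose then that $M$ is not parabolic. It has infinite volume, and Section 3 applies. The Gauss equation and $\mathrm{Ric}_{n-1}\ge0$ give

$$\mathrm{Ric}_M\ge-\tfrac{n-1}n|A|^2g\ge-\tfrac45Vg .\tag{15}$$

**Step 1: the Green estimate.** We apply Lemma 1 with $Z=Z_1-\frac12Z_2$, $\phi=\sqrt{4/5}\,q$ and $\mathcal E=q^4+|B|^2$. Hypothesis 1 follows from (6), and hypothesis 2 is clear. By (5) and (15), the left side of hypothesis 3 is at least

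$$F=|B|^2-\tfrac12bq^2-\tfrac45|Be|^2-\tfrac15q^4\ge\tfrac1{10}|B|^2-Cq^4 .$$

If $\operatorname{tr}B=-q^2$, then because $n\le5$,

$$|B|^2\ge2|Be|^2-b^2+\tfrac14(b+q^2)^2\ge\tfrac54|Be|^2+\tfrac12bq^2+\tfrac14q^4 .$$

So $F\ge q^4/20$ in that case, and Remark 2 gives hypothesis 3. From now on $\epsilon=0$. Lemma 1 yields

$$\int_M(q^4+|B|^2)\,G<\infty .\tag{16}$$

**Step 2: Neumann harmonic functions of finite energy are constant.** This is the Schoen–Yau argument, as in [4]. Let $v$ be such a function and $z=|\nabla v|$. Bochner's formula, the refined Kato inequality and (15) give $\frac12\Delta z^2\ge\frac54|\nabla z|^2-Vz^2$. Convexity gives $\partial_\eta z^2\le0$.

Multiply by $\xi_R^2$, integrate, and apply (1) to $\xi_Rz$. We get

$$\frac14\int\xi_R^2|\nabla z|^2\le\frac1{R^2}\int z^2 .$$

So $z$ is constant. It vanishes because the volume is infinite.

**Step 3: the flux of $G$ is $0$ or $\pm1$.** Take $j$ large enough that $\operatorname{supp}\rho\subset D_j$. Let $\Omega\supset\overline{D_j}$ be given by Proposition 7, and let $\Sigma$ be a component of its relative boundary. Since $M$ is simply connected, $\Sigma$ separates $M$. Let $E$ be the side disjoint from $D_j$, and let $\nu$ point into $E$.

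Choose a smooth $\vartheta$ that equals $1_E$ outside a thin compact neighborhood of $\Sigma$ disjoint from $\operatorname{supp}\rho$. Orthogonal projection in the Dirichlet norm gives $\vartheta=\vartheta_0+v$, where $\vartheta_0\in\mathcal D$ and $v$ is Neumann harmonic with finite energy. By Step 2, $v$ is a constant $c_0$. The divergence theorem and (3) give

$$\int_\Sigma\partial_\nu G=\int\langle\nabla G,\nabla\vartheta\rangle=\int\rho\,\vartheta_0=-c_0 .$$

Suppose $c_0\notin\{0,1\}$. Choose a Lipschitz function $T$ with $T(0)=0$ and $T(-c_0)=T(1-c_0)=1$. Then $T(\vartheta_0)\in\mathcal D$ equals $1$ outside a compact set. This implies $1\in\mathcal D$, which is false. So $c_0\in\{0,1\}$.

The total outward flux of $\nabla G$ through the relative boundary of $\Omega$ is $-1$. Hence some component $\Sigma_j$, with corresponding side $E_j$, satisfies

$$\Big|\int_{\Sigma_j}\partial_\nu G\Big|=1,\qquad|\Sigma_j|\le A_0,\qquad E_j\cap D_j=\emptyset .\tag{17}$$

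**Step 4: bounded area cannot carry this flux.** Fix a smooth $\tau:[0,\infty)\to[0,1]$ with $\tau=0$ on $[0,1]$ and $\tau=1$ on $[2,\infty)$. For $\delta>0$ put $Y=\tau(q/\delta)\nabla G$. This field is smooth and tangent to $\partial M$. Off $\operatorname{supp}\rho$ it satisfies

$$|Y|\le\delta^{-3}q^4G,\qquad|\operatorname{div}Y|\le C\delta^{-2}|B|q^2G,\qquad|\nabla G-Y|\le2\delta\sup_MG .$$

By (16), both $Y$ and $\operatorname{div}Y$ are integrable. Apply the divergence theorem to $\xi_RY$ on $E_j$ and let $R\to\infty$. This gives

$$\Big|\int_{\Sigma_j}\langle Y,\nu\rangle\Big|\le\int_{M\setminus D_j}|\operatorname{div}Y|\longrightarrow0\qquad(j\to\infty).$$

Together with (17), we obtain $1\le2\delta A_0\sup_MG$ for every $\delta>0$. This contradicts (4). Hence $M$ is parabolic, and Theorem A is proved. ∎
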